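\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbk}{\mathbb{K}}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}

\title{Splittings of solvability for ribbon connected sums of knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
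\subjclass[2020]{Primary 57K10; Secondary 57N70, 19G24}
\keywords{Knot, concordance, splitting, solvable filtration, homotopy ribbon}

\begin{document}

\begin{abstract}
It is conjectured that two knots with coprime Alexander polynomials are slice whenever their connected sum is slice. Most of the evidence consists of vanishing theorems for particular invariants. We prove a splitting theorem for the Cochran--Orr--Teichner filtration itself. If $K\#J$ is homotopy ribbon, and no root of $\Delta_J$ lies on the unit circle or is a product of roots of $\Delta_K$, then $K$ and $J$ are $(n)$--solvable for every $n$. We also show that coprimeness does not force self-annihilating submodules of higher-order Alexander modules to split, which answers a question of Kim and Kim.
\end{abstract}

\maketitle

\section{Introduction}

We work with oriented knots in $S^3$ and with locally flat embeddings. A knot is \emph{slice} if it bounds a disk in $D^4$, and $K$ is \emph{concordant} to $J$ if $K\#(-J)$ is slice. The concordance classes form the \emph{knot concordance group} $\clc$. A knot $K$ is \emph{homotopy ribbon} if it bounds a disk $D$ for which $\pi_1(S^3-K)\to\pi_1(D^4-D)$ is onto. Ribbon knots have this property. Whether all slice knots have it is the topological form of the slice--ribbon problem.

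Levine \cite{lev69} showed that if $K$ and $J$ have coprime Alexander polynomials and $K\#J$ is algebraically slice, then $K$ and $J$ are algebraically slice. Kim and Kim \cite{kk14} asked whether the same is true of sliceness. An affirmative answer is conjectured in \cite{kkk21}, and it is one of the basic expectations of the primary decomposition program \cite{chl11,cha21}.

Progress has been measured against the filtration
\[
\cdots\subset\clf_{n.5}\subset\clf_n\subset\cdots\subset\clf_{0.5}\subset\clf_0\subset\clc
\]
of Cochran, Orr and Teichner \cite{cot03}. A knot lies in $\clf_n$, or is \emph{$(n)$--solvable}, if its 0--surgery $M_K$ bounds a 4--manifold which resembles a slice disk exterior down to the $n$th derived subgroup. Levine's theorem says that $\clf_{0.5}$ splits along coprime polynomials. Beyond that level, what has been split are obstructions to solvability. S.-G.~Kim \cite{kim05} treated Casson--Gordon invariants, and Kim and Kim treated metabelian von Neumann $\rho$--invariants \cite{kk08}. In \cite{kk14} they treated $\rho$--invariants of order $n$, assuming that certain submodules of higher-order Alexander modules split. M.~H.~Kim, S.-G.~Kim and T.~Kim \cite{kkk21} replaced this assumption by the hypothesis that $K$ is $(n)$--solvable and $K\#J$ is $(n.5)$--solvable.

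Such results do not show that $K$ is solvable. Indeed, Cha \cite{cha14} found knots outside $\clf_{n.5}$ for which the signature obstructions of \cite{cot03} vanish. In this paper we construct the required 4--manifolds, at all levels at once, when the connected sum is homotopy ribbon. We use the following strengthening of coprimeness.

\begin{defn}
Let $\clg_K\subset\bbc^\times$ be the subgroup generated by the roots of the Alexander polynomial $\Delta_K$. A knot $J$ is \emph{independent of $K$} if no root of $\Delta_J$ lies in $\clg_K$.
\end{defn}

Our main theorem is the following.

\begin{thm}\label{main}
Let $K$ and $J$ be knots such that $K\#J$ is homotopy ribbon. Suppose that $J$ is independent of $K$ and that $\Delta_J$ has no root on the unit circle. Then $K$ and $J$ are $(n)$--solvable for every $n$.
\end{thm}

Neither knot is assumed to be fibered or solvable, and both polynomials may have repeated factors. Every obstruction to $(n)$--solvability therefore vanishes on each summand, whatever its nature. In particular, a counterexample to the conjecture satisfying these conditions on the roots would give either a slice knot which is not homotopy ribbon, or a nonslice knot in $\bigcap_n\clf_n$. For knots of genus one, the conditions reduce to coprimeness (Corollary~\ref{cor:examples}).

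Up to stabilization, one 4--manifold serves for all $n$, and most of its properties hold without the hypothesis on the unit circle.

\begin{thm}\label{thm:forms}
Suppose that $K\#J$ is homotopy ribbon and $J$ is independent of $K$. Then $M_K$ bounds a compact spin 4--manifold $X$, with $H_1(M_K)\to H_1(X)$ an isomorphism, such that the following hold for $\pi=\pi_1(X)$, every $n\ge1$, and $\G_n=\pi/\pi^{(n)}$.
\begin{enumerate}
\item The group $\G_n$ is torsion-free, the module $H_2(X;\bbz\G_n)$ is stably free of rank $b_2(X)$, and its intersection form is nonsingular.
\item The class $\omega_n\in L_0(\bbz\G_n)$ of this form has finite odd order.
\item If $\Delta_J$ has no root on the unit circle, then $\omega_n=0$.
\end{enumerate}
\end{thm}

These theorems do not settle the conjecture. They assume that the sum is homotopy ribbon, they assume more than coprimeness, and their conclusion is solvability rather than sliceness. Independence does enter for a reason. Kim and Kim \cite{kk14} asked whether coprimeness implies their splitting assumption. In Theorem~\ref{thm:example} we show that it does not: a product of roots of $\Delta_K$ can appear as an eigenvalue of the meridian on a higher-order Alexander module of $K$.

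The closest earlier work is \cite{kkk21}, from which we take the idea of gluing a filling of $M_J$ to the exterior of a disk for $K\#J$. For homotopy ribbon sums of fibered knots there are splitting theorems of Miyazaki \cite{miy94}, proved by surface topology. Our main step is to show that, at every level of the derived series, the Alexander module of the disk is the direct sum of the images of the modules of $K$ and $J$. We lift this splitting one level at a time along the powers of an augmentation ideal, in the manner of Strebel \cite{str74}. Independence kills the obstructions to lifting. To pass from formal lifts to actual ones, we compare the two Laurent expansions of a rational function. This device is familiar from the classical Blanchfield form (see \cite{lit84}).

Section~\ref{sec:prelim} collects background on solvability, group rings and Witt groups. Section~\ref{sec:solvability} contains the proofs of Theorems~\ref{main} and~\ref{thm:forms}, and Section~\ref{sec:examples} contains examples. Manifolds are compact and oriented, and twisted homology groups are right modules.

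\section{Preliminaries}\label{sec:prelim}

Nothing in this section is new.

\subsection{The solvable filtration}\label{subsec:filtration}

The derived series of a group is given by $G^{(0)}=G$ and $G^{(n+1)}=[G^{(n)},G^{(n)}]$. We also write $G'$ for $G^{(1)}$.

\begin{defn}\cite{cot03}
Let $n\ge0$ be an integer, and let $X$ be a spin 4--manifold with $\partial X=M_K$ and $\pi=\pi_1(X)$. Then $X$ is an \emph{$(n)$--solution} for $K$ if $H_1(M_K)\to H_1(X)$ is an isomorphism and there are classes $x_i,y_i\in H_2(X;\bbz[\pi/\pi^{(n)}])$, for $1\le i\le \frac12b_2(X)$, such that the intersection and self-intersection forms vanish on the $x_i$ and $\lambda(x_i,y_j)=\delta_{ij}$. A knot is \emph{$(n)$--solvable} if it has an $(n)$--solution.
\end{defn}

Solvability depends only on the concordance class, and algebraically slice knots are $(0)$--solvable. Since $\clf_{n+1}\subset\clf_{n.5}$, we will not need the half-integer terms.

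Suppose that $\G=\pi/\pi^{(n)}$ is torsion-free. The coefficient of $1$ in $\lambda(x,x)$ is even because $X$ is spin, so $\lambda(x,x)=a+\bar a$ for some $a\in\bbz\G$. The element $a$ is unique modulo elements $b-\bar b$. Hence $\lambda$ has a unique quadratic refinement, and it determines the self-intersection form.

\subsection{Group rings}\label{subsec:rings}

A group is \emph{PTFA} if it has a finite normal series with torsion-free abelian factors. Let $\G$ be PTFA, and let $k$ be $\bbz$ or a field. Then $k\G$ is an Ore domain. By a theorem of Strebel \cite{str74}, a square matrix over $k\G$ whose augmentation is invertible defines an injective map of free modules. Such a matrix is therefore invertible over the skew field of fractions. See also \cite[Section 2]{cot03}.

Let $N$ be a torsion-free abelian normal subgroup of a group $\G$ such that $\bar\G=\G/N$ is PTFA. Let $I$ be the kernel of $\bbc\G\to\bbc\bar\G$, and put $S^j=\Sym^j(N\otimes\bbc)$. The exponential map embeds $\bbc N$ in $\prod_jS^j$ and identifies the graded ring of its augmentation filtration with $\bigoplus_jS^j$. Since $\bbc\G$ is free over $\bbc N$, we obtain
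\begin{equation}\label{eq:graded}
\bigcap_jI^j=0,\qquad I^j/I^{j+1}\cong\bbc\bar\G\otimes_\bbc S^j .
\end{equation}
The second module is free as a left $\bbc\bar\G$--module, and the right action is $(g\otimes s)h=gh\otimes h^{-1}sh$. The graded ring is a skew group ring of $\bar\G$ over a polynomial ring, so it is a domain. Thus $v(x)=\sup\{j\mid x\in I^j\}$ is a valuation on $\bbc\G$, and it extends to the skew field of fractions.

We will consider operators on vector spaces of infinite dimension. By an \emph{eigenvalue} we always mean one which has an eigenvector.

\begin{lem}\label{lem:tensor}
Let $\mu$ act invertibly on complex vector spaces $U_1$ and $U_2$. Every eigenvalue of the diagonal action on $U_1\otimes U_2$ is the product of an eigenvalue on $U_1$ and an eigenvalue on $U_2$.
\end{lem}

\begin{proof}
For an eigenvector $u$, there are unique smallest subspaces $U_i^0\subset U_i$ with $u\in U_1^0\otimes U_2^0$. They are finite dimensional, and by uniqueness they are invariant.
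\end{proof}

\subsection{Witt groups}

We write $L_0(R)$ for the Witt group of nonsingular quadratic forms on finitely generated projective modules over a ring with involution $R$.

\begin{thm}\label{thm:witt}
Let $\G$ be a countable torsion-free solvable group, and let $\clb$ be its real reduced $C^*$--algebra.
\begin{enumerate}
\item Finitely generated projective $\bbz\G$--modules are stably free. A form is zero in $L_0(\bbz\G)$ if and only if it becomes hyperbolic on a free module after adding a hyperbolic form on a free module.
\item There is an isomorphism, natural in $\G$,
\[
L_0(\bbz\G)\otimes\bbz_{(2)}\cong\bigoplus_{i\ge0}H_{4i}(\G;\bbz_{(2)})\oplus H_{4i+2}(\G;\bbz/2).
\]
The component in $H_0$ is one eighth of the signature of the augmented form.
\item The map $L_0(\bbz\G)\to L_0(\clb)$ is injective after inverting $2$.
\end{enumerate}
\end{thm}

Here is how this follows from the literature. Wegner \cite{weg15} proved the $K$-- and $L$--theoretic Farrell--Jones conjectures for solvable groups. This gives (1), and it identifies $L_0(\bbz\G)$ with $H_0(B\G;\mathbf L(\bbz))$. At the prime $2$ the spectrum $\mathbf L(\bbz)$ is a sum of Eilenberg--Mac\,Lane spectra \cite{tw79}, which gives (2). Away from $2$ it agrees with $\mathbf L(\bbr)$, so Wegner's theorem also gives $L_0(\bbz\G)[\frac12]\cong L_0(\bbr\G)[\frac12]$. Land and Nikolaus \cite{ln18} showed that, after inverting $2$, the assembly map for $L_0(\bbr\G)$ followed by the map to $L_0(\clb)$ is the real Baum--Connes map. The latter is an isomorphism for amenable groups \cite{hk01,bk04}, and (3) follows.

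\section{Solvability of the summands}\label{sec:solvability}

Throughout this section $K\#J$ is homotopy ribbon and $J$ is independent of $K$. We write $\clg=\clg_K$ and $2m=\deg\Delta_J$.

\subsection{A 4--manifold bounded by $M_K$}\label{subsec:X}

Let $W$ be the exterior of a homotopy ribbon disk for $K\#J$. Its boundary is the union of the knot exteriors $E_K$ and $E_J$ along their boundary tori. Fix a common meridian $S^1$ on this torus, denote its class by $\mu$, and let $\Lambda=\bbz[\mu^{\pm1}]$.

By Levine's theorem $J$ is algebraically slice, so it has a $(0)$--solution. After surgery on circles we obtain a spin 4--manifold $V$ of signature zero, with $\partial V=M_J$ and $\pi_1(V)=\la\mu\ra$. The module $H_2(V;\Lambda)$ is free, and its intersection form presents the Alexander module and Blanchfield form of $J$. Define
\[
X=W\cup_{E_J}V .
\]
The boundary of $X$ is the union of $E_K$ and the surgery solid torus of $M_J$, so it is $M_K$. The inclusion $E_J\to W$ is a homology equivalence. Hence $X$ is spin, $H_1(M_K)\cong H_1(X)$, and $H_2(X)\cong H_2(V)$. In particular $X$ has signature zero. The group $\pi=\pi_1(X)$ is obtained from $\pi_1(W)$ by killing $\pi_1(E_J)'$, and so $\pi_1(M_K)\to\pi$ is onto.

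Let $Y$ be $W$ or $X$. Since $\pi_1(\partial Y)\to\pi_1(Y)$ is onto, duality gives $H^i(Y;U)=0$ for $i\ge3$ and all local coefficients $U$. Choose a finite CW model of $Y$ which has one vertex and contains $S^1$. By \cite{wal65}, its cellular chain complex $C_*$ is chain equivalent to
\begin{equation}\label{eq:complex}
D_2\longrightarrow C_1\longrightarrow C_0,
\end{equation}
where $D_2=C_2/\partial C_3$ is stably free. The complex of $(Y,S^1)$ is then concentrated in degrees $1$ and $2$.

Fix $n\ge1$ and let $\G=\G_n=\pi/\pi^{(n)}$. The following condition, which makes $\G$ a PTFA group, will be proved by induction.
\begin{itemize}
\item[$(T_n)$] The groups $\pi^{(i)}/\pi^{(i+1)}$ are torsion-free for $i<n$.
\end{itemize}
Homology is taken with coefficients in $\bbz\G$ unless otherwise shown. Put
\[
\Theta=H_1(W,S^1),\qquad \cla=H_1(E_J,S^1)=H_1(M_J;\Lambda)\otimes_\Lambda\bbz\G,\qquad F=H_2(V).
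\]
Then $H_2(V,\partial V)$ is the dual module $F^*$, and $\cla=F^*/F$. Let $\iota\colon\cla\to\Theta$ be induced by inclusion. Let $U_J$ be its image, and let $U_K$ be the image of $H_1(E_K,S^1)$ in $\Theta$. Finally, put
\[
P=\ker\iota,\qquad Q=\iota^{-1}(U_K).
\]
Thus $P\subset Q$, with equality if and only if $U_K\cap U_J=0$. The \emph{dimension} of a module will mean its rank over the group ring of $\G'$. For instance, $\dim\cla=2m$.

\begin{lem}\label{lem:X}
If $(T_n)$ holds, then so do the following.
\begin{enumerate}
\item The module $\Theta$ is the cokernel of an injective $r\times r$ matrix $f$, which is the image of a fixed matrix over $\bbz\pi$ with invertible augmentation. It has no $\bbz$--torsion, and $\Theta=U_K+U_J$.
\item There is an exact sequence $0\to F\to H_2(X)\to P\to0$. Moreover, $H_1(X,S^1)\cong\Theta/U_J$, and this module contains $\pi^{(n)}/\pi^{(n+1)}$.
\item The images of $H_2(X)$ and $H_2(X,\partial X)$ under restriction to $H_2(V,\partial V)=F^*$ are the preimages of $P$ and $Q$, respectively.
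\item $\dim P+\dim Q\le2m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After stabilization, the complex of $(W,S^1)$ is a map $f$ of free modules. Its augmentation is invertible since $H_*(W,S^1;\bbz)=0$. By Strebel's theorem $f$ is injective, and it remains injective modulo each prime. Hence $\Theta$ has no $\bbz$--torsion. The last claim holds because $\pi_1(E_K)$ and $\pi_1(E_J)$ generate $\pi_1(W)$.

(2) We have $H_2(W)=0$ by (1), and also $H_2(E_J)=0$, $H_1(V,S^1)=0$ and $H_1(S^1)=0$. The Mayer--Vietoris sequence relative to $S^1$ gives the first two claims. The group $\pi^{(n)}/\pi^{(n+1)}$ is $H_1(X)$, which injects into $H_1(X,S^1)$.

(3) Let $Z=W\cup\partial X$. By excision, $H_2(X,Z)=F^*$ and $H_1(Z,\partial X)=H_1(W,E_K)=\Theta/U_K$. The space $Z$ is obtained from $W$ by attaching a 2--cell along the longitude of $J$, followed by a 3--cell. This longitude is zero in $\cla$, so $H_1(Z)\subset H_1(Z,S^1)=\Theta$. The boundary map $H_2(X,Z)\to H_1(Z)$ is the composition $F^*\to\cla\to\Theta$. Now use the exact sequences of the pair $(X,Z)$ and the triple $(X,Z,\partial X)$.

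(4) Let $x\in H_2(X)$ and $z\in H_2(X,\partial X)$. By (2) and the Ore condition, $xs\in F$ for some nonzero $s\in\bbz\G$. The linking form of $F^*/F$, evaluated on the images of $z$ and $x$, is the class of $(z\cdot xs)s^{-1}=z\cdot x\in\bbz\G$. By (3), the modules $P$ and $Q$ therefore annihilate each other. Inverting the nonzero elements of $\bbz\G'$ turns $\bbz\G$ into a skew Laurent polynomial ring over a skew field. Over this ring the linking form is nonsingular on a module of dimension $2m$, and the inequality follows.
\end{proof}

\subsection{Elements of finite type}\label{subsec:finite}

In this subsection and the next we tensor all modules with $\bbc$ and keep their names. This changes neither dimensions nor the validity of $U_K\cap U_J=0$, because $\Theta$ has no $\bbz$--torsion. We assume $(T_n)$.

An element $\theta$ of a $\bbc\G$--module is of \emph{finite type} if $\theta\, q(\mu)=0$ for some nonzero polynomial $q$. Let $\Theta^c\subset\Theta$ be the submodule generated by the elements of finite type. It contains $U_J$.

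Let $\cls$ be the $\bbc\G$--bimodule of formal sums $\sum_{k\in\bbz}\mu^kc_k$ with \emph{coefficients} $c_k\in\bbc\G'$. Such a sum is a function on $\G$, so it has a support. Let $\cls_+$ consist of the sums with $c_k=0$ for $k\ll0$, and let $\cls_-$ consist of those with $c_k=0$ for $k\gg0$. These are rings, and $\cls_+\cap\cls_-=\bbc\G$. They embed in skew fields of Laurent series over the skew field of fractions of $\bbc\G'$. It follows that $f$ is injective on $\cls_+^r$ and on $\cls_-^r$.

When $n\ge2$, we let $I$ be the kernel of $\bbc\G_n\to\bbc\G_{n-1}$ and put $I_0=I\cap\bbc\G'$.

\begin{lem}\label{lem:delta}
There is an injective homomorphism of right $\bbc\G$--modules $\delta\colon\Theta^c\to\cls^r$ with the following properties.
\begin{enumerate}
\item If $\theta\ne0$ is of finite type, then the support of $\delta(\theta)$ is infinite and lies in finitely many cosets $g\la\mu\ra$.
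\item If $n\ge2$ and $\theta\in\Theta^c\cap\Theta I^j$, then all coefficients of $\delta(\theta)$ lie in $I_0^j$.
\end{enumerate}
In particular, $\Theta^c$ is torsion-free over $\bbc\G'$, and $\Theta^c\cap\bigcap_j\Theta I^j=0$ when $n\ge2$.
\end{lem}

\begin{proof}
Let $w\in(\bbc\G)^r$ represent $\theta\in\Theta^c$. We claim that $fy=w$ has solutions $y_+\in\cls_+^r$ and $y_-\in\cls_-^r$. By right linearity we may assume that $\theta$ is of finite type. Then $wq(\mu)=fu$ for some $u\in(\bbc\G)^r$, and we take $y_\pm=u\,q(\mu)^{-1}$, with the inverse expanded in $\cls_\pm$. The solutions are unique. Define
\[
\delta(\theta)=y_+-y_- .
\]
This is independent of the representative and is right linear. If $y_+=y_-$, then this vector lies in $(\bbc\G)^r$, so $\theta=0$.

For $\theta$ of finite type, the formula for $y_\pm$ shows that $\delta(\theta)$ is supported in the cosets $g\la\mu\ra$ with $g$ in the support of $u$. Since $\delta(\theta)q(\mu)=0$ and $\bbc\G$ is a domain, the support is either empty or infinite. This proves (1).

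For (2), choose $w\in(I^j)^r$. Suppose that all coefficients of $y=y_\pm$ lie in $I_0^i$ for some $i<j$. Reduce $fy=w$ modulo $I_0^{i+1}$, and expand the coefficients in a basis of $S^i$ using \eqref{eq:graded}. For each basis element we get a vector over the ring $\cls_\pm$ of $\G_{n-1}$ which is killed by the reduction of $f$. These vectors vanish, so the coefficients of $y$ lie in $I_0^{i+1}$. Induction on $i$ proves (2).
\end{proof}

Let $A=H_1(M_J;\bbc[\mu^{\pm1}])$. We identify $\cla$ with $A\otimes_\bbc\bbc\G'$, on which $\mu$ acts by $(a\otimes g)\mu=a\mu\otimes\mu^{-1}g\mu$. Let $\Pi\subset\G'$ be the subgroup of elements which commute with some nonzero power of $\mu$. Every element of $A\otimes\bbc\Pi$ is of finite type.

\begin{lem}\label{lem:periodic}
The module $P$ is generated by $P\cap(A\otimes\bbc\Pi)$.
\end{lem}

\begin{proof}
Write $x\in P$ as a finite sum $\sum_hx_hh$, where $x_h\in A\otimes\bbc\Pi$ and the elements $h\in\G'$ lie in distinct cosets $\Pi h$. Then
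\begin{equation}\label{eq:lines}
\sum_h\delta(\iota x_h)\,h=0 .
\end{equation}
By Lemma~\ref{lem:delta}(1), the term indexed by $h$ is supported in finitely many sets $g\la\mu\ra h$.

Suppose that $g\la\mu\ra h$ and $g'\la\mu\ra h'$ share two points. Then $h^{-1}\mu^ah=h'^{-1}\mu^bh'$ with $a\ne0$. Abelianizing gives $a=b$, and so $h'h^{-1}\in\Pi$. Hence the supports of two different terms of \eqref{eq:lines} meet in a finite set. Since the sum vanishes, each term has finite support. By Lemma~\ref{lem:delta}(1), we get $\iota x_h=0$ for every $h$.
\end{proof}

\subsection{Splitting of higher-order Alexander modules}

\begin{thm}\label{thm:splitting}
For every $n\ge1$ the following hold for $\G=\G_n$.
\begin{enumerate}
\item[(a)] Condition $(T_n)$ is satisfied.
\item[(b)] $\Theta=U_K\oplus U_J$ and $\dim P=m$.
\item[(c)] All eigenvalues of $\mu$ acting on $U_K$, and acting by conjugation on $\bbc\G'$, lie in $\clg$.
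\end{enumerate}
\end{thm}

\begin{proof}
For $n=1$ we have $\G=\la\mu\ra$. The modules $U_K$ and $U_J$ are quotients of the classical Alexander modules, which gives (c). Since $\Delta_K$ and $\Delta_J$ are coprime, $U_K\cap U_J=0$. The kernel of the map from the Alexander module of $K\#J$ to that of $W$ is self-annihilating \cite[Theorem 4.4]{cot03}. By coprimeness it is a direct sum of self-annihilating submodules for $K$ and for $J$. The summand for $J$ is $P$, so $\dim P=m$.

Assume the theorem for $n$. We put a bar on objects of level $n$, and leave objects of level $n+1$ unmarked. By Lemma~\ref{lem:X} and (b), the integral version of $\bar U_K$ has no $\bbz$--torsion and contains $N=\pi^{(n)}/\pi^{(n+1)}$. This proves $(T_{n+1})$, and it shows that the eigenvalues of $\mu$ on $N\otimes\bbc$ lie in $\clg$. Since $S^j$ embeds in a tensor power of $N\otimes\bbc$, Lemma~\ref{lem:tensor} gives:
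\begin{equation}\label{eq:eigen}
\text{the eigenvalues of $\mu$ on $\bar U_K\otimes S^j$ and on $\bbc\bar\G'\otimes S^j$ lie in $\clg$.}
\end{equation}
An eigenvector in $\bbc\G'$ has a nonzero leading term in some $\bbc\bar\G'\otimes S^j$, by \eqref{eq:graded}. This proves the second half of (c). The rest takes four steps.

\smallskip
\emph{Step 1: the graded modules.} For a module $U$, write $\gr^jU=UI^j/UI^{j+1}$. The matrix $\bar f$ is injective on $(I^j/I^{j+1})^r$, because $I^j/I^{j+1}$ is a free left $\bbc\bar\G$--module. It follows that $f^{-1}((I^j)^r)=(I^j)^r$, and hence that
\[
\gr^j\Theta\cong\bar\Theta\otimes_{\bbc\bar\G}(I^j/I^{j+1})\cong\bar\Theta\otimes_\bbc S^j,
\]
with the diagonal action of $\bar\G$. Likewise $\gr^j\cla\cong\bar\cla\otimes S^j$, and $\gr^j\iota$ is $\bar\iota\otimes1$. Thus $\gr^j\iota$ has kernel $\bar P\otimes S^j$ and cokernel $\bar U_K\otimes S^j$.

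\smallskip
\emph{Step 2: formal lifts.} Let $P^j=\iota^{-1}(\Theta I^j)$. We claim that the reduction $P^j\to\bar P$ is onto for every $j\ge1$. This is clear for $j=1$. Assume it for $j$, and let
\[
o\colon P^j\longrightarrow\operatorname{coker}(\gr^j\iota)=\bar U_K\otimes S^j
\]
send $x$ to the class of $\iota x$. This homomorphism vanishes on $P^jI$ and on $\cla I^j$.

Let $x\in P^j\cap\cla I^i$ with $1\le i<j$. Its class in $\gr^i\cla$ lies in $\bar P\otimes S^i$, which is the image of $P^jI^i$ by our assumption. Subtracting an element of $P^jI^i$ therefore moves $x$ into $\cla I^{i+1}$ without changing $o(x)$. Repeating this shows that $o$ vanishes on $P^j\cap\cla I$. So $o$ induces a homomorphism $\bar P\to\bar U_K\otimes S^j$.

By Lemma~\ref{lem:periodic}, the module $\bar P$ is generated by finite-dimensional $\mu$--invariant subspaces of $A\otimes\bbc\bar\Pi$. By Lemma~\ref{lem:tensor} and (c), each eigenvalue on such a subspace is a root of $\Delta_J$ multiplied by an element of $\clg$. Since $J$ is independent of $K$, it does not lie in $\clg$. By \eqref{eq:eigen} these subspaces map to zero, and so $o=0$.

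Consequently, for $x\in P^j$ there is $x'\in\cla I^j$ with $x-x'\in P^{j+1}$. As $x$ and $x-x'$ have the same reduction, the claim holds for $j+1$.

\smallskip
\emph{Step 3: $\dim P\ge m$.} Let $\bbk$ be the skew field of fractions of $\bbc\G'$, and let $v$ be its $I_0$--adic valuation. The valuation of a vector is the minimum over its entries. A basis of $A$ identifies $\cla$ with $(\bbc\G')^{2m}$. Taking all coefficients of $\delta\circ\iota$ gives a matrix over $\bbc\G'$ with $2m$ columns and infinitely many rows. Its kernel is $P$. By Lemma~\ref{lem:delta}(2), each row maps $P^j$ into $I_0^j$.

Suppose that $\dim P<m$. Then this matrix has an invertible $(m+1)\times(m+1)$ submatrix over $\bbk$. Let $B$ be the matrix formed by the corresponding rows, and let $Y\subset\bbk^{2m}$ be the coordinate subspace given by the corresponding columns. There is a constant $c$ such that
\[
v(Bz)\le v(z)+c\qquad\text{for all nonzero }z\in Y .
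\]

Fix an integer $j>\max(c,0)$. By Step 2 and the equality $\dim\bar P=m$, there are $x_1,\ldots,x_m\in P^j$ whose reductions are linearly independent over $\bbc\bar\G'$. The graded ring of $\bbc\G'$ is a free left $\bbc\bar\G'$--module, so
\[
v\Bigl(\sum x_it_i\Bigr)=\min v(t_i)\qquad\text{for all }t_i\in\bbc\G'.
\]
In particular the $x_i$ span a subspace of dimension $m$, and this subspace meets $Y$ nontrivially. After clearing denominators we obtain a nonzero $z=\sum x_it_i\in Y$ with $t_i\in\bbc\G'$. Then $v(Bz)\ge j+\min v(t_i)=j+v(z)$, a contradiction.

\smallskip
\emph{Step 4: conclusion.} By Step 3 and Lemma~\ref{lem:X}(4), we have $\dim P=\dim Q=m$. Hence $Q/P\cong U_K\cap U_J$ is a torsion module over $\bbc\G'$. It lies in $\Theta^c$, so it is zero by Lemma~\ref{lem:delta}. This proves (b).

Finally, let $\theta\in U_K$ be an eigenvector of $\mu$. By Lemma~\ref{lem:delta}, there is a largest $j$ with $\theta\in\Theta I^j$. By (b) we have $\theta\in U_KI^j$, so the class of $\theta$ in $\gr^j\Theta$ is an eigenvector in $\bar U_K\otimes S^j$. Its eigenvalue lies in $\clg$ by \eqref{eq:eigen}.
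\end{proof}

\subsection{The intersection forms}

We return to integral coefficients, and write $H^{(n)}=H_2(X;\bbz\G_n)$ for $n\ge0$. Let $b=b_2(X)$.

\begin{prop}\label{prop:nonsingular}
For $n\ge1$, the module $H^{(n)}$ is a direct summand of the module $D_2$ of $X$ in \eqref{eq:complex}. It is stably free of rank $b$, and its intersection form is nonsingular. For $0\le k\le n$, the natural map $H^{(n)}\otimes_{\bbz\G_n}\bbz\G_k\to H^{(k)}$ is an isometric isomorphism.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:splitting}, the module $H_1(X,S^1)\cong U_K$ is a summand of $\Theta$. Hence it has projective dimension at most one. It is the cokernel of the differential in the two-term complex of $(X,S^1)$, so the image of that differential is projective. Therefore the kernel $H^{(n)}$ is a summand of $D_2$. It is stably free by Theorem~\ref{thm:witt}(1). Its rank is $b$, since $H^{(n)}/F\cong P$ is a torsion $\bbz\G_n$--module.

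Let $\varphi\in\Hom(H^{(n)},\bbz\G_n)$. It extends to $D_2$, so it is given by intersection with a class $z\in H_2(X,\partial X)\cong H^2(X)$. Since $P=Q$, Lemma~\ref{lem:X}(3) provides $x\in H^{(n)}$ with the same image in $F^*$ as $z$. Then $\varphi$ and $\lambda(x,-)$ agree on $F$. They are equal because $H^{(n)}/F$ is torsion. Thus the adjoint of $\lambda$ is onto. It is a map between projective modules of the same rank, so it is an isomorphism.

The map $H^{(n)}\otimes\bbz\G_k\to H^{(k)}$ preserves the forms, and its source is nonsingular. Hence it embeds the source as an orthogonal summand. The complement is projective of rank zero, and so it vanishes.
\end{proof}

The next lemma has a counterpart for free groups in the work of Kuz'min \cite{kuz88}.

\begin{lem}\label{lem:homology}
For $n\ge1$, $i\ge2$ and every abelian group $k$, the map $H_i(\G_{n+1};k)\to H_i(\G_n;k)$ is zero.
\end{lem}

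\begin{proof}
By Proposition~\ref{prop:nonsingular}, the complex \eqref{eq:complex} for $X$ over $\bbz\G_n$ is the direct sum of $H^{(n)}$, placed in degree $2$, and a projective complex $D'$. The homology of $D'$ consists of $H_0=\bbz$ and $H_1=\pi^{(n)}/\pi^{(n+1)}$. Since $H^{(n)}\otimes_{\bbz\G_n}\bbz\cong H_2(X;\bbz)$, the complex $D'\otimes_{\bbz\G_n}\bbz$ has the homology of a circle.

Let $E=C_*(B\G_{n+1};\bbz\G_n)$, and let $\tau E$ be the quotient complex $E_1/\partial E_2\to E_0$. The classifying map of $X$ induces a map $D'\to E\to\tau E$, and this composition is a quasi-isomorphism. The augmentation $E\to\bbz$ factors through $\tau E$. In the derived category it therefore factors through $D'$. Taking the derived tensor product with $k$ over $\bbz\G_n$, we see that the map in the statement factors through $H_i(D'\otimes_{\bbz\G_n} k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
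Part (1) is contained in Theorem~\ref{thm:splitting}(a) and Proposition~\ref{prop:nonsingular}. By Subsection~\ref{subsec:filtration}, the forms define classes $\omega_n\in L_0(\bbz\G_n)$. By Proposition~\ref{prop:nonsingular}, the class $\omega_n$ is the image of $\omega_{n+1}$.

We localize at $2$ and apply Theorem~\ref{thm:witt}(2). The components of $\omega_n$ in positive degrees vanish by Lemma~\ref{lem:homology}. The component in degree zero vanishes because $X$ has signature zero. This proves (2). Since $L_0(\Lambda)\cong\bbz$ is torsion-free, it also gives $\omega_1=0$.

Now suppose that $\Delta_J$ has no root on the unit circle, and let $\clb$ be the real reduced $C^*$--algebra of $\G_n$. The element $\mu$ is unitary, so $\Delta_J(\mu)$ is invertible in $\clb$. The form on $H_2(V;\Lambda)$ has determinant $\Delta_J(\mu)$ up to a unit. It therefore becomes nonsingular on $H_2(V;\Lambda)\otimes_\Lambda\clb\cong\clb^b$.

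It follows that this module is an orthogonal summand of $H^{(n)}\otimes_{\bbz\G_n}\clb$, which is stably free of rank $b$. The complement is a projective module whose class in $K_0(\clb)$ is zero. It vanishes because $\clb$ has a faithful trace. The same argument applies to $H^{(1)}\otimes_\Lambda\clb$, where $\Lambda\to\clb$ is induced by $\la\mu\ra\subset\G_n$. Hence the forms on $H^{(n)}\otimes\clb$ and $H^{(1)}\otimes\clb$ are isometric.

Since $\omega_1=0$, the class $\omega_n$ maps to zero in $L_0(\clb)$. By Theorem~\ref{thm:witt}(3) its order is a power of $2$. Together with (2), this gives $\omega_n=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $n\ge1$, and let $X$ be as in Theorem~\ref{thm:forms}. Since $\omega_n=0$, Theorem~\ref{thm:witt}(1) gives an integer $k$ such that the $\bbz\G_n$--intersection form of $X\#k(S^2\times S^2)$ is hyperbolic on a free module. The rank of this module is the second Betti number. A hyperbolic basis shows that the manifold is an $(n)$--solution for $K$. Since $J$ is concordant to $-K$, it is $(n)$--solvable as well.
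\end{proof}

\section{Examples}\label{sec:examples}

For $k\ge1$, let $\Delta_k(t)=(kt-(k+1))((k+1)t-k)$. These are the Alexander polynomials of degree two of algebraically slice knots. None of them has a root on the unit circle.

\begin{cor}\label{cor:examples}
In each of the following cases, if the connected sum of the given knots is homotopy ribbon, then each of them is $(n)$--solvable for every $n$.
\begin{enumerate}
\item Two knots with coprime Alexander polynomials of degree at most two.
\item A knot with monic Alexander polynomial, such as a fibered knot, and a knot whose Alexander polynomial is a product of polynomials $\Delta_k$.
\item Knots $K_p$, indexed by finitely many distinct primes $p$, such that the Alexander polynomial of $K_p$ is a power of $\Delta_{p-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), both knots are algebraically slice by Levine's theorem, so each polynomial is $1$ or some $\Delta_k$. For $k\ne l$, the number $(k+1)/k$ is not a power of $(l+1)/l$, because $(l+1)^e-l^e>1$ for $e\ge2$. Hence Theorem~\ref{main} applies.

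In (2), the roots of the first polynomial are algebraic units, and $(k+1)/k$ is not.

In (3), the numbers $p/(p-1)$ are multiplicatively independent, as one sees by considering the largest prime in a relation. Apply Theorem~\ref{main} with $J=K_p$ and with $K$ the sum of the other knots.
\end{proof}

We now turn to the question from \cite{kk14}, whose setting we recall. Let $K$ and $J$ have coprime Alexander polynomials, and let $x_0$ belong to a self-annihilating submodule of the rational Alexander module $\cla_0^K$. This element determines a representation $\phi_1$ to the rationally universal metabelian group of \cite{cot03}. Let $\clr_1$ be the rational group ring of that group, with the nonzero elements of the group ring of its commutator subgroup inverted. By \cite[Theorem 3.2]{kk14}, the first-order Alexander module of $K\#J$ is the orthogonal sum
\[
\cla_1^K\oplus\cla_1^J,\qquad \cla_1^J=\cla_0^J\otimes\clr_1 .
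\]
The knot $K\#J$ has \emph{splitting self-annihilating submodules of order $1$ for $K$} if, for all such $x_0$, every self-annihilating submodule is a direct sum of self-annihilating submodules of the two summands.

\begin{thm}\label{thm:example}
There are knots $K$ and $J$ with coprime Alexander polynomials such that $K\#J$ does not have splitting self-annihilating submodules of order $1$ for $K$.
\end{thm}

\begin{proof}
Let $K_0$ be the ribbon knot $9_{46}$, whose Alexander polynomial is $\Delta_1$. Let $x_0\ne0$ lie in the kernel of the map from $\cla_0^{K_0}$ to the Alexander module of a ribbon disk. Then $\phi_1$ extends over the disk exterior, and $\cla_1^{K_0}$ has a self-annihilating submodule $P_1$ \cite[Theorems 3.6 and 4.4]{cot03}. The image of $\phi_1$ is $\bbz[\frac12]\rtimes\bbz$. After exchanging $\mu$ and $\mu^{-1}$ in what follows if necessary, it is generated by $\mu$ and an element $a\ne1$ with $\mu a\mu^{-1}=a^2$. Both $\mu$ and $a\mu=a^{-1}\mu a$ are images of meridians.

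Take a 0--framed Hopf link $\ell_1\cup\ell_2$ in a ball disjoint from $K_0$. A Borromean move on $K_0\cup\ell_1\cup\ell_2$ which involves all three components does not change any two-component sublink. It multiplies $\ell_1$ by the commutator of a meridian of $\ell_2$ and a meridian $g$ of $K_0$. By choosing the paths and the sign, we can thus add $\phi_1(g)-1$ to the equivariant linking number of $\ell_1$ and $\ell_2$. After four such moves, the equivariant linking matrix is
\[
\begin{pmatrix}0&h\\ \bar h&0\end{pmatrix},\qquad h=1+2(\mu-1)+2(a\mu-1)=2(a+1)\mu-3 .
\]
Surgery on $\ell_1\cup\ell_2$ still gives $S^3$. Let $K$ be the image of $K_0$.

The curves $\ell_i$ are null-homotopic in the exterior of $K_0$, so $\phi_1$ extends over the trace of the surgery. Each Blanchfield form of $K$ under consideration is the orthogonal sum of the corresponding form of $K_0$ and the form presented by this matrix. Setting $a=1$ gives $\Delta_K=\Delta_1\Delta_3$. The induced representation of $\pi_1(M_K)$ is the one determined by $x_0$, and $x_0$ lies in a self-annihilating submodule of $\cla_0^K$.

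Let $J$ be any knot with $\Delta_J=\Delta_2$, which is coprime to $\Delta_K$. Its rational Blanchfield form is presented by the matrix above with $h$ replaced by $2\mu-3$. Now $a-1$ is a unit of $\clr_1$, and
\[
(a-1)^{-1}(2\mu-3)(a-1)=2(a+1)\mu-3=h .
\]
Hence the two matrices are congruent over $\clr_1$, and each is congruent to its negative. It follows that $\cla_1^K=\cla_1^{K_0}\oplus C$, where $C$ is isometric to $\cla_1^J$ with the sign of the form reversed. The sum of $P_1$ and the graph of such an isometry is a self-annihilating submodule of $\cla_1^K\oplus\cla_1^J$. It meets the nonzero module $\cla_1^J$ trivially, so it does not split.
\end{proof}

In this example the root $\frac32$ of $\Delta_J$ is the product of the roots $2$ and $\frac34$ of $\Delta_K$. This is the kind of coincidence which independence excludes in Step 2 of the proof of Theorem~\ref{thm:splitting}. We do not know whether it can affect the module $\Theta$ of a homotopy ribbon disk. If it cannot, then the independence hypothesis in Theorem~\ref{main} can be weakened to coprimeness.

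\end{document}
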